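\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact phase boundaries and Anderson localization of a Bose-Fermi
mixture in a bichromatic optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how many atoms a cigar-shaped superfluid Bose-Fermi mixture can
bind in the mean-field model with fermions at unitarity. Without a trap,
every nodeless soliton obeys $N_B<2rN_F$ and $N_F<C_FN_B^2$, where $r$ is the
ratio of the Bose-Fermi attraction to the Bose repulsion and $C_F$ is explicit
and optimal. At large atom numbers the exact boundaries for ground states are
$N_B=\kappa rN_F$, with $1<\kappa<2$, and $N_F=C_FN_B^2$. Orbitally stable
solitons exist between them, in free space and in every well of a bichromatic
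optical lattice (OL). The Gaussian variational phase diagram overshoots both
boundaries. On each boundary one species saturates, and its chemical potential
reaches the bottom of the one-particle spectrum. In a deep OL with almost any
phase this species, Bose or Fermi, is Anderson localized, with a localization
length that does not depend on the interactions.
\end{abstract}

\maketitle

\section{Introduction}

Anderson localization of matter waves has been observed in laser speckle and
in a quasi-periodic optical lattice (OL) \cite{exp}, and much work since has
asked what survives of it when the atoms interact. For one species in a random
potential, it has been argued that stationary states keep the decay rate of
the linear problem \cite{fishman}. In almost periodic potentials, gap solitons
have been constructed \cite{pankov}, and a coding of the stationary states has
been proposed \cite{alfimov}.

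A mixture offers a second route to localization. Two self-repulsive species
that attract each other can form a symbiotic soliton \cite{symb}. Bose-Fermi
solitons and droplets have been studied by variational and numerical methods
\cite{bf,parker}, and soliton trains have been observed \cite{chin}. There are
rigorous results for symbiotic solitons of cubic systems at given frequencies
\cite{linwei}, and for stability at given atom numbers when all interactions
are attractive \cite{gou}. They do not locate the phase boundaries of a
self-repulsive mixture. The work closest to ours is that of Cheng and Adhikari
\cite{CA}, who coupled a condensate to a unitary Fermi superfluid in a
bichromatic OL. They drew a phase diagram in the atom numbers from a Gaussian
ansatz and tested stability by simulation. They also reported exponential
tails for the bosons, but found none for the fermions.

Here we treat the model of Ref.~\cite{CA} without an ansatz. We prove two
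bounds on the atom numbers of a free soliton that hold at every size. We then
find both phase boundaries exactly in the limit of many atoms, with or without
the OL, and prove existence and nonlinear stability between them. The
boundaries are saturation lines, like the largest charge of a bosonic ion
\cite{ion}: beyond them the surplus atoms of one species are not bound. This
also clarifies the role of the OL. Between the boundaries both species have
exponential tails, but they would have them in a periodic lattice too. On a
boundary, the tail of the saturated species is exponential only if the
Lyapunov exponent of the OL is positive at the bottom of its spectrum. This is
Anderson localization in the strict sense, and we show that it occurs for
fermions as well as for bosons.

In Sec.~\ref{II} we introduce the model, prove the bounds, and solve two
limiting problems. In Sec.~\ref{III} we obtain the phase diagram, the tails and
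the stability of the localized states. Section~\ref{IV} is a summary.

\section{Analytical consideration of the phase boundaries}
\label{II}

We normalize the Bose and Fermi wave functions to the atom numbers,
$\|u\|^2=N_B$ and $\|v\|^2=N_F$, where $\|\cdot\|$ is the $L^2$ norm. The
dimensionless equations of Refs.~\cite{CA,model} are then
\begin{equation}\label{model}
\begin{aligned}
iu_t&=-\tfrac12u_{xx}+(V+a|u|^2-c|v|^2)u,\\
\tfrac i2v_t&=-\tfrac18v_{xx}+(V+b|v|^{4/3}-c|u|^2)v .
\end{aligned}
\end{equation}
In terms of the scattering lengths, the transverse oscillator length and the
Bertsch parameter, $a=2a_B/a_\perp$, $c=6|a_{BF}|/a_\perp$ and
$b=(3\pi^2)^{2/3}3\xi/5$. We allow any fixed $a,b,c>0$ and put $r=c/a$. The
potential is either $V=0$ or the OL
\begin{equation}\label{OL}
V(x)=\sum_{l=1}^2A_l\sin^2(k_lx+\theta_l),\qquad A_l>0,\quad
k_2/k_1\notin\mathbb Q .
\end{equation}
Let $D_B=1/2$ and $D_F=1/8$. For $j=B,F$, let $E_j$ be the bottom of the
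spectrum of $-D_j\partial_x^2+V$, and put $h_j=-D_j\partial_x^2+V-E_j\ge0$.
Equations (\ref{model}) are globally well posed in $H^1\times H^1$
\cite{cazenave}. They conserve the two atom numbers and the energy
\begin{equation}
\E=\langle u,h_Bu\rangle+\langle v,h_Fv\rangle
+\int\Big(\frac a2|u|^4+\frac{3b}5|v|^{10/3}-c|uv|^2\Big)dx .
\end{equation}
By a \emph{soliton} we mean a solution $(ue^{-i\mu_Bt},ve^{-2i\mu_Ft})$ with
positive $u,v\in H^1$. With the binding energies $\lambda_j=E_j-\mu_j$, it obeys
\begin{equation}\label{stat}
(h_B+au^2-cv^2)u=-\lambda_Bu,\qquad (h_F+bv^{4/3}-cu^2)v=-\lambda_Fv .
\end{equation}
A \emph{ground state} minimizes $\E$ at given $(N_B,N_F)$.

\begin{theorem}\label{T1}
For $V=0$, every soliton satisfies
\begin{equation}\label{bounds}
N_B<2rN_F,\qquad N_F<C_FN_B^2,\qquad
C_F=\sqrt{\frac{125}{24}}\,\frac{c^2}{b^{3/2}} .
\end{equation}
The first inequality also holds for $b=0$.
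\end{theorem}

\emph{Proof.} We have $\lambda_j\ge0$, since otherwise $u$ or $v$ would
oscillate at infinity. We first bound the gradients, by an argument that Bai,
He and Li used for the logistic equation \cite{BHL}. The function
$H=\frac12u'^2-\frac a2u^4-\lambda_Bu^2$ obeys $H'=-2cv^2uu'$. It therefore
increases as we move in the direction in which $u$ decreases. This motion ends
at a critical point of $u$, where $H<0$, or at infinity, where $H=0$. Hence
$H<0$ everywhere. The same reasoning applies to $v$, so
\begin{equation}\label{grad}
\tfrac12u'^2<\tfrac a2u^4+\lambda_Bu^2,\qquad
\tfrac18v'^2<\tfrac{3b}5v^{10/3}+\lambda_Fv^2 .
\end{equation}
Divide the Bose equation by $u$, multiply the Fermi equation by $v^{-1/3}$, and
use (\ref{grad}). This gives
\[
\tfrac a2u^2-cv^2<\tfrac12(u'/u)',\qquad
\tfrac{4b}5v^2-cu^2v^{2/3}<\tfrac18(v'v^{-1/3})' .
\]
Integrate each inequality over intervals that grow to $\mathbb R$, with end
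points at which the function decreases outward. The boundary terms are then
nonpositive. With $m=\max v$ we obtain
\begin{equation}\label{two}
aN_B<2cN_F,\qquad \tfrac{4b}5N_F<cN_Bm^{2/3}.
\end{equation}
To bound $m$, multiply the Fermi equation by $v^{5/3}$ and integrate:
\[
cN_Bm^{8/3}\ge\int\Big(\frac5{24}v^{2/3}v'^2+bv^4\Big)
\ge2\sqrt{\frac{5b}{24}}\int v^{7/3}|v'|\ge\sqrt{\frac{3b}{10}}\,m^{10/3}.
\]
Thus $m^{2/3}\le cN_B\sqrt{10/(3b)}$, and (\ref{two}) gives (\ref{bounds}).
\hfill$\square$

For the $^{87}$Rb-$^{40}$K parameters of Ref.~\cite{CA} ($a_B=108a_0$,
$a_{BF}=-284a_0$, $\xi=0.4$), the bounds read $N_B<15.8N_F$ and
$N_F<23.6\,(a_{BF}/a_\perp)^2N_B^2$, to three digits.

The two bounds suggest the variables
\begin{equation}
\eps=N_B/N_F,\qquad \beta=(N_F/N_B^2)^{2/3}.
\end{equation}
Since $\eps\beta^{3/2}=1/N_B$, at least one of them is small in a large system.

We can now test the Gaussian approximation. For $V=0$ and widths $W_j/N_B$, the
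variational equations of Ref.~\cite{CA} are
\[
1+\frac{aW_B}{\sqrt{2\pi}}=\frac{2cW_B^4}{\eps\sqrt\pi\,W^3},\qquad
1+\frac{16}3\Big(\frac35\Big)^{3/2}\frac{b\beta W_F^{4/3}}{\pi^{1/3}}
=\frac{8cW_F^4}{\sqrt\pi\,W^3},
\]
where $W^2=W_B^2+W_F^2$. For $\beta\to0$ the second equation fixes $W_F$ in
terms of $W_B$, with $W_F/W_B\to0$ as $W_B\to\infty$. The first is then
solvable for every $\eps<2\sqrt2\,r$. For $\eps\to0$ one has $W_B\to0$, and the
second equation is solvable up to
$\beta^{3/2}=\frac{27}{16\sqrt\pi}(\frac53)^{9/4}c^2b^{-3/2}\simeq1.32\,C_F$.
At large atom numbers the ansatz thus exceeds the bounds (\ref{bounds}) by
41\% and 32\%. It predicts solitons where none exist.

To find the true boundaries, we rescale about a point $y$:
\begin{equation}\label{scale}
u(x)=N_Bf\big(N_B(x-y)\big),\qquad v(x)=\sqrt{N_BN_F}\,g\big(N_B(x-y)\big).
\end{equation}
We call $(f,g)$ admissible if $\|f\|\le1$ and $\|g\|\le1$. Atoms are therefore
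allowed to leave. For admissible pairs and bounded $\eps$,
$\E=N_B^2N_F\{\F+O(N_B^{-2})\}$, where
\begin{equation}\label{F}
\F=\eps K[f]+\int\Big(\frac{g'^2}8+\frac{3b\beta}5|g|^{10/3}-cf^2g^2\Big),
\qquad K[f]=\frac12\int(f'^2+af^4).
\end{equation}
The Lagrange multipliers of a minimizer are the rescaled binding energies
$\ell_B=\lambda_B/(N_BN_F)$ and $\ell_F=\lambda_F/N_B^2$. They are nonnegative,
and each vanishes if the corresponding norm is below 1.

We begin with $\eps\to0$, where the bosons will act as a point attraction.

\begin{lemma}\label{L1}
Let $\beta_0\ge0$. On $\|g\|\le1$, the functional
$\int(g'^2/8+3b\beta_0|g|^{10/3}/5)-cg(0)^2$ attains a negative minimum $e_0$. A
nonnegative minimizer decreases strictly away from the origin and has
$\|g\|^2=\min(1,C_F\beta_0^{-3/2})$. Its multiplier $\ell_F$ is positive if
$\beta_0^{3/2}<C_F$.
\end{lemma}

\emph{Proof.} The functional is coercive because
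$\|g\|_\infty^2\le\|g\|\|g'\|$, and it is weakly lower semicontinuous. It is
negative on small multiples of $e^{-4c|x|}$. A minimizer obeys
$g''=8(\ell_F+b\beta_0g^{4/3})g$ for $x\ne0$, and $g'$ jumps by $-8cg(0)$ at
the origin. So $g$ is convex on each half-line and decreases strictly to zero.
If $\ell_F=0$, then $\beta_0>0$, and the first integral and the jump condition
give
\[
g=\Big(\frac{15}{32b\beta_0}\Big)^{3/4}\Big(|x|+\frac3{8c}\Big)^{-3/2},\qquad
\|g\|^2=C_F\beta_0^{-3/2}.
\]
If this function is admissible, it is the only minimizer, since the functional
is strictly convex in $g^2$. Otherwise $\ell_F>0$ and $\|g\|=1$.
\hfill$\square$

For $\beta\to0$ the equations become cubic. When $V=b=\lambda_B=0$, the
functions $X=\sqrt{a/\lambda_F}\,u$ and $Y=\sqrt{c/\lambda_F}\,v$ of the
variable $\sqrt{\lambda_F}\,x$ obey
\begin{equation}\label{XY}
X''=2(X^2-Y^2)X,\qquad Y''=8(1-rX^2)Y .
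\end{equation}

\begin{lemma}\label{L2}
Let $\eps_0>0$, and let $e_0$ be the infimum over admissible pairs of $\F$ with
$\eps=\eps_0$ and $\beta=0$.

(a) $e_0<0$. After translations, every nonnegative minimizing sequence has a
subsequence that converges uniformly to a minimizer, with $f'$, $g'$ and $g$
converging in $L^2$.

(b) Equations (\ref{XY}) have exactly one positive, even solution in $H^1$
that decreases in $|x|$. The number
\begin{equation}\label{kappa}
\kappa(r)=\|X\|^2/\|Y\|^2
\end{equation}
lies in $(1,2)$ and tends to $2$ as $r\to\infty$.

(c) Every minimizer has $\|g\|=1$, $\ell_F>0$ and
$\|f\|^2=\min(1,\kappa r/\eps_0)$. If $\eps_0<\kappa r$, then $\ell_B>0$.
\end{lemma}

\emph{Proof.} (a) A wide $g$, with $f$ a small multiple of $g$, has negative
energy. A minimizing sequence is bounded in $H^1$, and $\max f$ stays away from
zero because $c\|f\|_\infty^2\ge-\F$. Put the maximum of $f$ at the origin, and
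let $(f_*,g_*)$ be a weak limit, so that $f_*\neq0$. Comparing an admissible
pair with $(f,g/\|g\|)$ gives
\begin{equation}\label{bind}
\F[f,g]\ge\|g\|^2e_0+(1-\|g\|^2)\,\eps_0K[f].
\end{equation}
By the Brezis-Lieb lemma \cite{BL},
$\F[f,g]=\F[f_*,g_*]+\F[f-f_*,g-g_*]+o(1)$, and the squared norms split in the
same way. Applying (\ref{bind}) to both terms gives
$e_0\ge e_0+(1-\|g_*\|^2)\eps_0K[f_*]$. Hence $\|g_*\|=1$ and $g\to g_*$ in
$L^2$. The attraction term then converges, so $(f_*,g_*)$ is a minimizer and
the kinetic terms converge too. Uniform convergence follows from
$\|\cdot\|_\infty^2\le\|\cdot\|\,\|\partial_x\cdot\|$.

(b) We use a first integral and a Wronskian comparison, as is common for
one-dimensional systems \cite{weiyao}. A decaying solution satisfies
$rX'^2/2+Y'^2/8=rX^4/2+Y^2-rX^2Y^2$. At the origin we also have $X''\le0$,
that is, $X\le Y$. Together these give
\begin{equation}\label{shoot}
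Y(0)^2=\frac{rX(0)^4}{2[rX(0)^2-1]},\qquad 1<rX(0)^2\le2 .
\end{equation}
On this range $Y(0)$ is a strictly decreasing function of $X(0)$. Two distinct
solutions could thus be labeled so that $X_1>X_2$ and $Y_1<Y_2$ at the origin.
As long as this order holds,
\begin{align*}
(X_1'X_2-X_1X_2')'&=2X_1X_2(X_1^2-X_2^2+Y_2^2-Y_1^2)>0,\\
(Y_1'Y_2-Y_1Y_2')'&=-8rY_1Y_2(X_1^2-X_2^2)<0 .
\end{align*}
Then $X_1/X_2$ increases and $Y_1/Y_2$ decreases, so the order holds for all
$x>0$. The first Wronskian is then positive and increasing, which contradicts
the decay. This proves uniqueness.

For existence, note that by scaling the minimization is equivalent to that of
$\E$ with $V=b=0$, $\|v\|^2\le1$ and $\|u\|^2\le\eps_0$. Symmetric
rearrangement turns a minimizer into an even, decreasing one. It changes
neither the norms nor any term of the minimal energy, and so it does not change
the multipliers. Also $\ell_F=\eps_0K[f]-e_0>0$. If $\eps_0\ge2r$,
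Theorem~\ref{T1} shows that the Bose constraint is not reached. Hence
$\ell_B=0$, and we obtain a solution of (\ref{XY}).

Theorem~\ref{T1} gives $\kappa<2$. By (\ref{grad}), $|X'|<X^2$. Dividing the
first equation of (\ref{XY}) by $X$ and integrating therefore gives
$\|X\|^2-\|Y\|^2=\frac12\int(X'/X)^2>0$, so $\kappa>1$.

For the limit $r\to\infty$, take the minimizer with $\|v\|=1$ and
$\lambda_B=0$, and let $m=\max u$. Its energy is at least
$\frac23\sqrt a\,m^3-cm^2$. This bound is smallest at $m=c/\sqrt a$, where it
equals $-c^3/(3a)$. The trial state $u=a^{-1/2}(|x|+1/c)^{-1}$, with $v$ of
width $r^{-1/3}/c$, has energy $-[1-O(r^{-1/3})]c^3/(3a)$. Hence
$m\sqrt a/c\to1$. Finally, $|u'|<\sqrt a\,u^2$ gives
$\kappa r=\|u\|^2\ge2m/\sqrt a$, so $\kappa\to2$.

(c) By (b), a minimizer with $\ell_B=0$ has $\eps_0\|f\|^2=\kappa r$. If
$\eps_0<\kappa r$ this is impossible, so $\ell_B>0$ and $\|f\|=1$. The case
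$\eps_0\ge2r$ was treated in (b). If $\kappa r\le\eps_0<2r$, the minimizer under
the constraint $\|u\|^2\le2r$ also satisfies $\|u\|^2\le\eps_0$. The two
problems then have the same minimum, so every minimizer has
$\|u\|^2=\kappa r$. \hfill$\square$

By (\ref{shoot}), the constant $\kappa$ is fixed by a shooting problem with the
single unknown $X(0)$. Its limit shows that the factor 2 in (\ref{bounds})
cannot be replaced by a smaller number independent of the couplings.

\section{Localized states and their stability}
\label{III}

We call a compact interval $J$ a \emph{well} of the OL if $\min_JV$ is smaller
than the values of $V$ at both ends of $J$. We fix an arbitrarily large
$\Lambda$ and let $N_B\to\infty$ within the window
\begin{equation}\label{window}
N_B/\Lambda\le N_F\le\Lambda N_B^2 .
\end{equation}
For $V=0$ and large $\Lambda$, Theorem~\ref{T1} excludes solitons outside it.

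\begin{theorem}\label{T2}
Let $V=0$, or let $V$ be the OL (\ref{OL}) with any depths and phases and with
a given well $J$. For large $N_B$ in the window (\ref{window}) there is a
soliton, concentrated in $J$ in the second case, with atom numbers
$M_j\le N_j$ such that
\begin{equation}\label{M}
M_B=[1+o(1)]\min(N_B,\kappa rN_F),\qquad
M_F=[1+o(1)]\min(N_F,C_FN_B^2).
\end{equation}
For each $\eta>0$ the following holds when $N_B$ is large enough.

(i) If $N_B\le(1-\eta)\kappa rN_F$ and $N_F\le(1-\eta)C_FN_B^2$, then all
atoms are bound: $M_j=N_j$ and $\mu_j<E_j$ for both species.

(ii) If $N_B\ge(1+\eta)\kappa rN_F$, the bosons saturate: $\mu_B=E_B$, while
$M_F=N_F$ and $\lambda_F\to\infty$.

(iii) If $N_F\ge(1+\eta)C_FN_B^2$, the fermions saturate: $\mu_F=E_F$, while
$M_B=N_B$ and $\lambda_B\to\infty$.

In cases (ii) and (iii) there is no ground state with $(N_B,N_F)$ atoms. For
$V=0$ the soliton is a ground state with $(M_B,M_F)$ atoms.
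\end{theorem}

In particular, the constant $C_F$ in Theorem~\ref{T1} is optimal.

\emph{Proof.} \emph{Step 1: a truncated energy.} The OL has infinitely many
competing wells. We select one by weakening the attraction outside it, in the
manner of del Pino and Felmer \cite{dPF}. For $V=0$ take $J=[-1,1]$. Put
$s=|uv|^2$. By the weighted arithmetic-geometric mean inequality,
$\frac a2|u|^4+\frac{3b}5|v|^{10/3}$ is at least a constant times $s^{10/11}$.
It is therefore at least $c\min(s,2s_0)$ for some $s_0>0$. Choose a smooth $P$
with $P(s)=s$ for $s\le s_0$, $0\le P'\le1$ and $P\le2s_0$. Let $\E_J\ge\E$ be
the energy with $|uv|^2$ replaced by $P(|uv|^2)$ outside $J$.

On the set $\|u\|^2\le N_B$, $\|v\|^2\le N_F$, the functional $\E_J$ is
coercive in $H^1$. It is also weakly lower semicontinuous. Indeed, $h_j\ge0$,
weak convergence is uniform on $J$, and Fatou's lemma applies outside $J$,
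where the interaction density is nonnegative. So there is a minimizer, which we
may take nonnegative. Step 2 shows that the minimum is negative for large
$N_B$, so both components are nonzero. They solve (\ref{stat}) with $c$
replaced by $c\sigma(x)$, where $0\le\sigma\le1$ and $\sigma=1$ on $J$. In
particular they are positive. The multipliers obey
\begin{equation}\label{KKT}
\lambda_j\ge0,\qquad\lambda_j(N_j-M_j)=0 .
\end{equation}
It suffices to prove the claims along subsequences on which
$(\eps,\beta)\to(\eps_0,\beta_0)$, where necessarily $\eps_0\beta_0=0$. Let
$e_0$ be the minimum of Lemma~\ref{L1} if $\eps_0=0$, and that of
Lemma~\ref{L2} if $\eps_0>0$.

\emph{Step 2: the limiting profile.} Take compactly supported approximations
of a limiting minimizer and center them inside $J$. If $\eps_0=0$, complete
them with a normalized $f$ of width $\eps^{1/3}$. These trial states give
$\min\E_J\le N_B^2N_F[e_0+o(1)]$. Since $\E_J\ge\E$, the rescaled minimizers
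have $\F\le e_0+o(1)$. In particular $g$ is bounded in $H^1$.

If $\eps_0>0$, they form a minimizing sequence in Lemma~\ref{L2}. For a
suitable $y$ they converge to a minimizer $(f_*,g_*)$ as stated there.

If $\eps_0=0$, let $y$ be a maximum point of $v$ and write
\[
\F=\eps K[f]+\Big\{\int\Big(\frac{g'^2}8+\frac{3b\beta}5g^{10/3}\Big)
-cg(0)^2\Big\}+c\Big\{g(0)^2-\int f^2g^2\Big\}.
\]
The middle term is at least $e_0-o(1)$. The other two are nonnegative, so they
tend to zero. A weak limit $g_*$ is then a minimizer in Lemma~\ref{L1}, and
$g'\to g_*'$ in $L^2$, so $g\to g_*$ uniformly. As $g_*$ has a strict maximum at
the origin, the vanishing of the last term means that $\|f\|\to1$ and
$f^2\to\delta(x)$.

In both cases $\F\to e_0$, so $\E_J-\E=o(N_B^2N_F)$. Since
$P(s)\le\sqrt{2s_0s}$, it follows that
\begin{equation}\label{out}
\int_{\mathbb R\setminus J}u^2v^2\le\frac{\E_J-\E}c+\sqrt{2s_0N_BN_F}
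=o(N_B^2N_F).
\end{equation}
The rescaled overlap $f^2g^2$ has a positive limiting integral and stays
concentrated near the origin. So (\ref{out}) implies
$\mathrm{dist}(y,J)\to0$.

Now multiply the two stationary equations by $u$ and $v$ and integrate. By
(\ref{out}), the factor $\sigma$ does not affect the limit. Hence
$\ell_B\|f\|^2$ and $\ell_F\|g\|^2$ converge to their values for the limiting
minimizer. For $\eps_0=0$, the limit of $\ell_B$ is $cg_*(0)^2>0$.

\emph{Step 3: no atoms are lost in the tails.} For a bounded real Lipschitz
function $\chi$ we have the localization identity
\begin{equation}\label{IMS}
\langle\chi u,h_j\chi u\rangle=\mathrm{Re}\,\langle\chi^2u,h_ju\rangle
+D_j\int\chi'^2|u|^2 .
\end{equation}
Its left side is nonnegative. Inserting the stationary equations and rescaling
gives two inequalities in which $V$ no longer appears:
\begin{align}
\int\chi^2(\ell_Bf^2+\eps af^4)&\le c\int\chi^2f^2g^2+\frac\eps2\int\chi'^2f^2,
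\label{I1}\\
\int\chi^2(\ell_Fg^2+\beta bg^{10/3})&\le c\int\chi^2f^2g^2+\frac18\int\chi'^2g^2 .
\label{I2}
\end{align}
By monotone convergence we may take $\chi=\max(|x|-R,0)$ once the right sides
are under control. Below, $C$ and $k$ denote positive constants independent of
the atom numbers.

Let $\eps_0>0$. Then $\|g\|\to1$, and $\ell_F$ has a positive limit. By uniform
convergence there is a fixed $R$ with $cf^2\le\ell_F/2$ for $|x|\ge R$. Now
(\ref{I2}) gives $\int\chi^2g^2\le C$, and then (\ref{I1}) gives
$\int\chi^2f^4\le C$. By the Schwarz inequality,
$\int_{|x|>R+T}f^2\le CT^{-1/2}$. Hence $\|f\|\to\|f_*\|$.

Let $\eps_0=0$. Choose $R$ with $cg^2\le\ell_B/2$ for $|x|\ge R$. Now
(\ref{I1}) gives $\int\chi^2f^2\le C$, and then (\ref{I2}) gives
$\beta\int\chi^2g^{10/3}\le C$. If $\beta_0>0$, H\"older's inequality yields
$\int_{|x|>R+T}g^2\le CT^{-4/5}$, so $\|g\|\to\|g_*\|$. If $\beta_0=0$, the same
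conclusion follows from $\|g_*\|=1$.

Thus both norms and both multipliers converge. Lemmas~\ref{L1} and \ref{L2},
together with (\ref{KKT}), give (\ref{M}) and (i)--(iii).

\emph{Step 4: removing the truncation.} For $|x|\ge R$ and large $N_B$, we have
$g''\ge2\ell_Fg$ if $\eps_0>0$, and $\eps f''\ge\ell_Bf/2$ if $\eps_0=0$. One
factor of $fg$ therefore decays at least like $e^{-k|x|}$. The maxima of $u$
and $v$ grow at most like a power of $N_B$. So for each fixed $\rho>0$,
\begin{equation}\label{small}
\sup_{|x-y|\ge\rho}u^2v^2\to0 .
\end{equation}
Let $x_0$ be a minimum point of $V$ in the interior of $J$, and translate the
state by $x_0-y$. By (\ref{small}), $\E_J=\E$ on the translated state. By
Step 3, the translation changes $\E$ by $(M_B+M_F)[V(x_0)-V(y)+o(1)]$. Since
the original state minimizes $\E_J\ge\E$, we conclude that
$V(y)\le V(x_0)+o(1)$.

In the OL, $y$ therefore stays away from the ends of $J$. For $V=0$ the
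translated state is again a minimizer, and we use it instead. In both cases
(\ref{small}) gives
\begin{equation}\label{inactive}
u^2v^2\le s_0/2\quad\text{outside }J .
\end{equation}
Hence $\sigma\equiv1$, and $(u,v)$ is a soliton of (\ref{model}).

\emph{Step 5: ground states.} Extra atoms can be added to a compactly supported
state at an arbitrarily small cost in $\E$. It suffices to spread them over
many distant, disjoint approximate ground states of $h_j$, which exist because
$V$ is almost periodic. A ground state therefore also minimizes $\E$ on
$\|u\|^2\le N_B$, $\|v\|^2\le N_F$. Steps 2 and 3 apply to it with
$J=\mathbb R$. Its atom numbers must then obey (\ref{M}), which is impossible
in cases (ii) and (iii).

For $V=0$, this relaxed minimum of $\E$ is attained, because symmetric
decreasing minimizing sequences are compact in $L^4$. The centered minimizer
obeys (\ref{small}), so $\min\E=\min\E_J$. The minimizers of $\E_J$ are thus
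ground states. \hfill$\square$

\medskip
Next we turn to the tails. Let $\gamma_j(\mu)$ be the Lyapunov exponent of the
linear equation $-D_j\phi''+V\phi=\mu\phi$, and let $\bar V=(A_1+A_2)/2$. As in
Ref.~\cite{CA}, we define the localization length $L_j$ from the density
$n_B=u^2$ or $n_F=v^2$:
\[
L_j^{-1}=-\lim_{|x|\to\infty}\frac{\ln n_j(x)}{|x|}.
\]

\begin{theorem}\label{T3}
Consider the OL (\ref{OL}).

(a) For any soliton with $\mu_j<E_j$, at any atom numbers and any phases,
\begin{equation}\label{Lloc}
L_j^{-1}=2\gamma_j(\mu_j),\qquad
\frac{E_j-\mu_j}{D_j}\le\gamma_j(\mu_j)^2\le\frac{\bar V-\mu_j}{D_j}.
\end{equation}

(b) For almost all phases $(\theta_1,\theta_2)$, the saturated species $j$ of
the solitons in Theorem~\ref{T2}(ii) and (iii) has, for large $N_B$,
\begin{equation}\label{Lsat}
L_j^{-1}=2\gamma_j(E_j).
\end{equation}

(c) For fixed $k_1$, $k_2$ and $A_2$, both $\gamma_B(E_B)$ and $\gamma_F(E_F)$
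are positive when $A_1$ is large enough.
\end{theorem}

\emph{Proof.} We drop the index $j$, write $u$ for the species considered, and
take $x\to+\infty$. The other side follows by reflection.

We use the following standard facts \cite{JM}. For $\mu<E$ there is a positive
solution $\phi_\mu$ of the linear equation that decays at $+\infty$. Its
logarithmic derivative $w_\mu=-\phi_\mu'/\phi_\mu$ is a continuous function of
the phases $(\theta_1+k_1x,\theta_2+k_2x)$, and it decreases strictly with
$\mu$. Its average $\langle w_\mu\rangle$ over the phases is $\gamma(\mu)$,
which is continuous for $\mu<E$. By unique ergodicity,
$-x^{-1}\ln\phi_\mu\to\gamma(\mu)$ for all phases.

(a) Averaging the Riccati equation $w_\mu'=w_\mu^2-(V-\mu)/D$ gives the upper
bound in (\ref{Lloc}). For $\mu<\nu<E$, subtract the two Riccati equations,
divide by $w_\mu-w_\nu$ and average. Jensen's inequality gives
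\[
\gamma(\mu)+\gamma(\nu)=\frac{\nu-\mu}D\Big\langle\frac1{w_\mu-w_\nu}\Big\rangle
\ge\frac{\nu-\mu}{D\,[\gamma(\mu)-\gamma(\nu)]},
\]
and $\nu\uparrow E$ gives the lower bound.

The soliton obeys $-Du''+(V+q)u=\mu u$, where the mean field $q(x)$ tends to
zero. Let $0<\eta<E-\mu$. For large $x$, $u$ is a subsolution of the linear
equation at energy $\mu+\eta$ and a supersolution at energy $\mu-\eta$. The
maximum principle holds below the spectrum, so
\begin{equation}\label{sandwich}
C^{-1}\phi_{\mu-\eta}\le u\le C\phi_{\mu+\eta}.
\end{equation}
Letting $\eta\to0$ proves (a).

(b) The Riccati equation bounds $|w_\mu|$ by $\sqrt{(A_1+A_2-\mu)/D}$, since a
larger value would blow up at finite $x$. So $w_\mu$ decreases to a bounded
function $w_E$ as $\mu\uparrow E$, and $\phi=\exp(-\int_0^xw_E)$ is a positive
solution at energy $E$. By Birkhoff's theorem, for almost all phases,
$-x^{-1}\ln\phi\to\gamma$, where
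$\gamma=\lim_{\mu\uparrow E}\gamma(\mu)\ge0$. By Oseledets' theorem,
$\gamma=\gamma(E)$.

The left inequality in (\ref{sandwich}) remains valid at $\mu=E$. Hence
$u\ge e^{-[\gamma+o(1)]x}$, which proves (b) if $\gamma=0$. Let $\gamma>0$, and
let $n$ be the density of the other species. Then $q\ge-cn$ and
$D(u'\phi-u\phi')'=qu\phi$. The Wronskian vanishes at infinity, so
\[
D\Big(\ln\frac u\phi\Big)'\le\frac c{u\phi}\int_x^\infty nu\phi
\le e^{[2\gamma+o(1)]x}\int_x^\infty n .
\]
The binding energy of the other species tends to infinity with $N_B$. By (a),
its density then decays at a rate greater than $2\gamma$. The right side is
thus integrable, so $u\le C\phi$, which proves (\ref{Lsat}).

(c) Positivity at low energies in deep lattices goes back to
Refs.~\cite{SS,bjerklov}. We need it exactly at $E$, and we give a short proof
by the complex-phase method of Herman \cite{herman} and of Sorets and Spencer
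\cite{SS}. Shift the origin so that $\theta_1=0$, and put $\theta=\theta_2$,
$d=\pi/k_1$ and $\omega=k_2d$. All limits are for $A_1\to\infty$.

Let $e$ and $\varphi$ be the lowest Dirichlet eigenvalue and the normalized
eigenfunction of $H_0=-D\partial_x^2+A_1\sin^2k_1x$ on $(-d,d)$. By the harmonic
approximation \cite{simon}, $e=O(A_1^{1/2})$ and $\varphi^2\to\delta(x)$.
Moreover, the Dirichlet spectrum of $H_0-e$ on $(0,d)$ lies above a gap $\Delta$
of order $A_1^{1/2}$. The difference $E-e$ is bounded above by using $\varphi$
as a trial function, and below by (\ref{IMS}) with a fixed partition of unity.
Fix $\tau>0$ with $A_2\sinh^2\tau\ge|E-e|+1$ for all large $A_1$. For
$|\mathrm{Im}\,\theta|\le3\tau$, the function
$U=A_2\sin^2(k_2x+\theta)+e-E$ is uniformly bounded.

Let $\psi_\theta$ solve $(H_0-e+U)\psi=0$ on $(-d,0)$ and $(0,d)$, with
$\psi(0)=1$ and $\psi(\pm d)=0$. Because of the gap, it is unique and analytic
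in $\theta$. Put
\[
\alpha(\theta)=D[\psi_\theta'(0^-)-\psi_\theta'(0^+)],\qquad
t(\theta)=-D\psi_\theta'(d).
\]
The difference $\psi-\varphi/\varphi(0)$ vanishes at $0$ and $\pm d$, and solves
the equation with source $-U\varphi/\varphi(0)$. Its norm is therefore at most
$C/[\Delta\varphi(0)]$. Green's identity gives
$\alpha\varphi(0)=\int U\varphi\psi$, so
\begin{equation}\label{alpha}
\varphi(0)^2\alpha(\theta)=A_2\sin^2\theta+e-E+o(1).
\end{equation}
Next apply (\ref{IMS}) on $(0,d)$ to $H_0-e+U$, taking real parts, with
$\chi=e^{px}-1$ and $8Dp^2=\Delta$. This gives
$\int_0^d\chi^2|\psi|^2\le\|\psi\|^2\le C/\varphi(0)^2$. The equation bounds
$|t|$ by $CA_1\|\psi\|_{L^2(d/2,d)}$, and
$\varphi(0)^2\le\|\varphi'\|\le CA_1^{1/4}$. Since $p$ is of order $A_1^{1/4}$,
\begin{equation}\label{t}
\varphi(0)^2t(\theta)\to0 .
\end{equation}
Both (\ref{alpha}) and (\ref{t}) are uniform in the strip.

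Any solution at energy $E$ has the form
$\sum_n\Psi_n\psi_{\theta+n\omega}(x-nd)$. Continuity of its derivative, and
the constancy of the Wronskian in each cell, give
\[
t(\theta+n\omega)\Psi_{n+1}=\alpha(\theta+n\omega)\Psi_n
-t(\theta+n\omega-\omega)\Psi_{n-1}.
\]
Let $\Gamma(z)$ be the Lyapunov exponent, along $\mathrm{Im}\,\theta=z$, of the
products of the matrices
\[
\varphi(0)^2\begin{pmatrix}\alpha(\theta)&-t(\theta-\omega)\\ t(\theta)&0\end{pmatrix}.
\]
Then $\gamma(E)d=\Gamma(0)-\langle\ln|\varphi(0)^2t|\rangle$, with the average
taken over real $\theta$. The function $\Gamma$ is convex, by subharmonicity.
For $z=\tau$ and $z=2\tau$, the upper left entry stays away from zero, while
the other entries tend to zero. A narrow cone around the first axis is then
invariant, and Jensen's formula gives
\[
\Gamma(z)=\big\langle\ln|A_2\sin^2(\theta+iz)+e-E|\big\rangle+o(1)
=2z+\ln(A_2/4)+o(1).
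\]
By convexity, $\Gamma(0)\ge2\Gamma(\tau)-\Gamma(2\tau)=\ln(A_2/4)+o(1)$.
Together with (\ref{t}), this shows that $\gamma(E)\to\infty$. \hfill$\square$

Part (a) shows that the fermions, like the bosons, have an exponential tail
whenever their chemical potential lies below the spectrum. For example, for
$N_B\ll N_F\ll N_B^2$ the profile of Lemma~\ref{L1} is $g_*^2=4ce^{-8c|x|}$, so
$\ell_F\to2c^2$ and $\ell_B\to4c^2$. Equation (\ref{Lloc}) then gives
\[
L_F\simeq\frac1{8cN_B},\qquad L_B\simeq\frac1{4c\sqrt{2N_BN_F}} .
\]
The proof of (a) works equally well for $A_2=0$. An exponential tail alone is
therefore no evidence of Anderson localization.

The saturated states do distinguish the lattices. In free space or in a
periodic lattice $\gamma_j(E_j)=0$, and the left inequality in
(\ref{sandwich}) rules out exponential decay. In a deep bichromatic OL, parts
(b) and (c) give a finite length $1/[2\gamma_j(E_j)]$, independent of the
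couplings and of the atom numbers. The bosons are Anderson localized on the
boundary $M_B\simeq\kappa rM_F$, and the fermions on the boundary
$M_F\simeq C_FM_B^2$.

\medskip
Finally, we show that these states, including the saturated ones, are stable
against all small perturbations.

\begin{theorem}\label{T4}
The soliton of Theorem~\ref{T2} can be chosen in a set $\mathcal G$ with the
following properties. Up to constant phases, all elements of $\mathcal G$ are
solitons with the same atom numbers. The set is compact in $H^1\times H^1$, up
to translations if $V=0$. For each $\delta>0$, every solution of (\ref{model})
that starts close enough to $\mathcal G$ in $H^1\times H^1$ stays within
$\delta$ of $\mathcal G$ for all times.
\end{theorem}

\emph{Proof.} We follow the method of Cazenave and Lions \cite{CL}. The
minimizers of $\E_J$ form a weakly compact set, so one of them has the least
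value of $M_B+M_F$. Let $\mathcal G$ be the set of all complex minimizers with
these numbers $(M_B,M_F)$. Each component of such a minimizer is a positive
function times a constant phase.

Suppose that along a sequence the atom numbers tend to $(M_B,M_F)$ and $\E_J$
tends to its minimum. A weak limit is a minimizer with at most $(M_B,M_F)$
atoms. By our choice it has exactly these numbers, so the convergence is strong
in $L^2$. The interaction and potential energies then converge, and hence so do
the kinetic energies. The sequence thus has a subsequence converging in $H^1$ to
an element of $\mathcal G$. In particular $\mathcal G$ is compact.

By (\ref{inactive}) and the embedding $H^1\subset L^\infty$, we have $\E_J=\E$
within some distance $\delta_0$ of $\mathcal G$. If stability failed, there
would be solutions that start ever closer to $\mathcal G$ and reach a fixed
distance $\delta<\delta_0$ at times $t_n$. By the conservation laws, the states
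at the times $t_n$ would form a sequence of the kind just considered. This is a
contradiction.

For $V=0$ we add all translates to $\mathcal G$. We translate the state at time
$t_n$ so that a nearest element of $\mathcal G$ is centered in $J$, and then the
same argument applies. \hfill$\square$

\section{Summary}
\label{IV}

We have found the exact large-number phase diagram of a cigar-shaped Bose-Fermi
mixture with fermions at unitarity. Stable solitons exist between the line
$N_B=\kappa rN_F$ and the parabola $N_F=C_FN_B^2$, in free space and in every
well of a bichromatic OL. Beyond these curves, within the window
(\ref{window}), there is no ground state. In free space the parabola and the
line $N_B=2rN_F$ bound all nodeless solitons at every size, and the Gaussian
phase diagram crosses both. Between the boundaries each species has an
exponential tail fixed by its chemical potential. On a boundary, in a deep OL
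with almost any phase, the saturated species is Anderson localized, whether it
is Bose or Fermi.

Theorems~\ref{T1} and \ref{T3}(a) hold at all atom numbers. The other results
are asymptotic: we have not estimated how many atoms, or how deep a primary
lattice, they require. In particular, we have not located the small-number tip
of the phase diagram, nor proved $\gamma_j(E_j)>0$ at the particular depth used
in Ref.~\cite{CA}. We have also not excluded metastable solitons with
$\kappa r<N_B/N_F<2r$. All statements concern the mean-field model
(\ref{model}). Its solitons have widths of order $1/N_B$ or less, so a
comparison with experiment at large atom numbers must allow for corrections to
the one-dimensional reduction.

\end{document}
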